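\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The string topology ring of the symmetric product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed connected oriented manifold $M$ of positive dimension, we give generators and relations for the string topology ring of the orbifold $[M^n/\Sy_n]$. The ring depends only on the Chas--Sullivan ring and the Euler characteristic of $M$. All relations are coefficients of one product, formed from the compositional inverse of a power series and its Grunsky kernel. We also determine the Batalin--Vilkovisky operator and the virtual cohomology ring, and we compute the Poincar\'e series of the loop orbifold in every characteristic.
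\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a space $X$, let $[X^n/\Sy_n]$ be the groupoid of the permutation action on $X^n$. The realization of its loop orbifold is weakly equivalent to the free loop space
$$Z_n=\LL(X^n\times_{\Sy_n}E\Sy_n).$$
Lupercio, Uribe and Xicot\'encatl \cite{LUX1} proved two theorems about it. They expressed its rational Betti numbers in terms of those of $\LL X$. When $X$ is a manifold, they identified a finite dimensional subring of its string topology ring, the one carried by constant loops, with the virtual cohomology of the inertia orbifold. In this paper we compute the Betti numbers over every field and, as the main result, the whole string topology ring. Throughout, homology has coefficients in a field $k$ of characteristic $p\geq0$.

Section 2 recalls the homology of the Borel construction, in the form of explicit products $D_i(q,y)$ that depend only on $i$ and $p$. In section 3 we deduce the following formula, whose case $p=0$ is the first theorem of \cite{LUX1}.

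\begin{theorem}\label{betti}
Suppose that all the numbers $b_i=\dim H_i(\LL X)$ are finite. Put $\tilde b_i=\dim H_i(\LL X\times_{S^1}ES^1)$, and let $\phi(Z_n,y)$ be the Poincar\'e series of $Z_n$ over $k$. Then
$$\sum_{n\geq0}\phi(Z_n,y)q^n=\prod_{j>0,\ p\nmid j}\ \prod_{i\geq0}D_i(q^j,y)^{b_i}\ \prod_{j>0,\ p\mid j}\ \prod_{i\geq0}D_i(q^j,y)^{\tilde b_i+\tilde b_{i-1}}.$$
\end{theorem}

From section 4 on, $X=M$ is a closed connected oriented smooth manifold of dimension $d\geq1$ and Euler characteristic $\chi$. Let $A=H_{*+d}(\LL M)$ be its Chas--Sullivan ring \cite{CS}, and let $c\in A_{-d}$ be the class of a constant loop. As in \cite{LUX1}, the string topology ring $\HH_n$ of $[M^n/\Sy_n]$ is the ring of invariants in the homology $\cA_n$ of a space of twisted paths. If $n!$ is invertible in $k$, then $\HH_n=H_{*+nd}(Z_n)$, with coefficients twisted by the sign character when $d$ is odd. In section 4 we give a presentation of $\cA_n$ and compute the Batalin--Vilkovisky operator.

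In section 5 we pass to invariants. Put $\nu=1$ if $d$ is even or $p=2$, and $\nu=2$ otherwise. Call $j\geq1$ \emph{allowed} if $\nu$ divides $j-1$. Choose a homogeneous basis $\{e_\alpha\}$ of $A$ with $e_0=1$. For allowed $j$ and $(j,\alpha)\neq(1,0)$, let $z_{j,\alpha}$ be a variable of \emph{weight} $j$ with the parity of $e_\alpha$. When $p=2$ everything is regarded as even. Let $G(u)$ be the compositional inverse of
\begin{equation}\label{genericF}
F(x)=x+\sum_{j,\alpha}z_{j,\alpha}e_\alpha x^j .
\end{equation}
If $\chi\neq0$ in $k$, there is an algebra map $A\to k$, $a\mapsto\bar a$, with $ca=\bar a c$ (Corollary \ref{aug}). Put
\begin{equation}\label{hGamma}
h(u)=\frac{u}{G(u)},\qquad
\Gamma(u,v)=\frac{\bar G'(u)\bar G'(v)}{(\bar G(u)-\bar G(v))^2}-\frac1{(u-v)^2}.
\end{equation}
If $\chi=0$ in $k$, every term with a factor $\chi$ is to be omitted. A superscript $(i)$ places an element of $A$ in the $i$-th factor of $A^{\otimes n}$.

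\begin{theorem}\label{main}
For every $M$, $n$ and $k$ as above there is an isomorphism of graded rings
$$\HH_n\cong\bigl(A[u^\nu]^{\otimes n}\bigr)^{\Sy_n}\big/\,\mathcal I_n,\qquad |u|=-d,$$
where the ideal $\mathcal I_n$ is the linear span of the coefficients of the $z$-monomials of weight greater than $n$ in
\begin{equation}\label{Phi}
\Phi=\prod_{i=1}^n h^{(i)}(u_i)\prod_{1\leq i<j\leq n}\Bigl(1+\chi\,c^{(i)}c^{(j)}\,\Gamma(u_i,u_j)\Bigr).
\end{equation}
The coefficients of the monomials of weight at most $n$ give a basis of $\HH_n$.
\end{theorem}

No hypothesis is made on $\pi_1(M)$, and $A$ need not have finite type. In section 6 we restrict to constant loops and obtain the same presentation for the virtual cohomology, with $H^*(M)$ in place of $A$. This makes the ring in the second theorem of \cite{LUX1} explicit.

The closest earlier work is the following. Riveros and Uribe \cite{RU} showed that the constant loop part of $\cA_n$ is generated by its untwisted sector and the transposition classes, and they gave relations for $n=2$. Our description of $\cA_n$ is modelled on the algebra that Lehn and Sorger \cite{LS2} attach to a Frobenius algebra. The ring $A$ has no counit, and its coproduct is almost trivial by a theorem of Tamanoi \cite{T1}. This degeneracy is what makes a closed formula possible. Jucys--Murphy elements were used by Qin and Wang \cite{QW} to generate the Chen--Ruan ring of a symmetric product. The purely algebraic case $A=k$, $\chi=0$, $\nu=1$ of our construction is the cohomology ring of the Hilbert scheme of the plane. It was presented by the vanishing of class sums in \cite{LS1}; see also \cite{FH} for a recent treatment. The role of Lagrange inversion in that case goes back to Macdonald; see \cite{GJ,Mu,MN}. To our knowledge, the computation of the full loop ring and the product \eqref{Phi}, with its Euler characteristic factor, are new.

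One limitation should be stated. For $0<p\leq n$ the ring of invariants $\HH_n$ is not the homology of $Z_n$. In that range Theorem \ref{betti} gives $H_*(Z_n)$ additively and Theorem \ref{main} gives $\HH_n$, but we do not determine the product that \cite{BGNX} defines on $H_*(Z_n)$ itself.

\section{The symmetric product}

\subsection{Dyer--Lashof words}
For $i\geq0$ we define a set $\mathcal W(i)$ of words $W$, each with a length $r(W)$ and a degree $|W|$. It always contains the empty word, of length and degree zero. For $p=0$ it contains nothing else.

For $p=2$ the other words are the sequences $(s_1,\dots,s_r)$ of nonnegative integers with
$$s_a\leq2s_{a+1},\qquad s_1>i+s_2+\dots+s_r,$$
and $|W|=\sum s_a$. For odd $p$ they are the integer sequences $(\varepsilon_1,s_1,\dots,\varepsilon_r,s_r)$ with $\varepsilon_a\in\{0,1\}$, $s_a\geq\varepsilon_a$ and
$$s_a\leq ps_{a+1}-\varepsilon_{a+1},\qquad 2s_1>i+\sum_{a\geq2}\bigl(2(p-1)s_a-\varepsilon_a\bigr),$$
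and $|W|=\sum(2(p-1)s_a-\varepsilon_a)$.

\subsection{Poincar\'e series}
Write $S_mY=Y^m\times_{\Sy_m}E\Sy_m$, and let $p>0$. By \cite[Theorem I.4.1]{CLM}, the homology of $\bigsqcup_mS_mY$ is the free graded commutative algebra (polynomial if $p=2$) on classes
$$Q^Wx\in H_{i+|W|}(S_{p^{r(W)}}Y).$$
Here $i\geq0$, $x$ runs over a basis of $H_i(Y)$, and $W\in\mathcal W(i)$. The K\"unneth theorem gives the same statement for $p=0$, reading $p^0=1$.

Put $\kappa_m(q,y)=(1-qy^m)^{-1}$ if $m$ is even or $p=2$, and $\kappa_m(q,y)=1+qy^m$ otherwise. Define
$$D_i(q,y)=\prod_{W\in\mathcal W(i)}\kappa_{i+|W|}\bigl(q^{p^{r(W)}},y\bigr).$$
For $Y$ with homology of finite type we obtain
\begin{equation}\label{DL}
\sum_{m\geq0}\phi(S_mY,y)q^m=\prod_{i\geq0}D_i(q,y)^{\dim H_i(Y)}.
\end{equation}

\section{Loop orbifold of the symmetric product}

For $\sigma\in\Sy_n$ let
$$\PP_\sigma=\{\gamma\colon[0,1]\to X^n\mid\gamma_i(1)=\gamma_{\sigma(i)}(0)\text{ for all }i\}.$$
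Relabelling the coordinates by $g\in\Sy_n$ takes $\PP_\sigma$ to $\PP_{g\sigma g^{-1}}$. The Borel construction of $\bigsqcup_\sigma\PP_\sigma$ is weakly equivalent to $Z_n$ \cite[\S2]{LUX2}.

Joining the paths along each cycle identifies $\PP_\sigma$ with a product of copies of $\LL X$, one for each cycle of $\sigma$. A cycle of length $j$ acts on its own factor as a rotation of order $j$. Consequently \cite[\S3]{LUX1} (see also \cite{T2})
\begin{equation}\label{decomp}
Z_n\simeq\bigsqcup_{\sum jn_j=n}\ \prod_jS_{n_j}Y_j,\qquad Y_j=\LL X\times_{\ZZ/j}ES^1 .
\end{equation}

\begin{lemma}\label{cyclic}
The dimension of $H_i(Y_j)$ is $b_i$ if $p\nmid j$, and $\tilde b_i+\tilde b_{i-1}$ if $p\mid j$.
\end{lemma}

\begin{proof}
Rotations are homotopic to the identity, so the first case follows by transfer. The numbers $\tilde b_i$ are finite by the Serre spectral sequence. The map $Y_j\to\LL X\times_{S^1}ES^1$ is a principal circle bundle whose Euler class is $j$ times that of $Y_1$. If $p\mid j$ this class vanishes, and the Gysin sequence breaks into short exact sequences.
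\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
By \eqref{decomp} the series equals $\prod_j\sum_m\phi(S_mY_j,y)q^{jm}$. Apply \eqref{DL} and Lemma \ref{cyclic}.
\end{proof}

\begin{rem}
For $p>0$ there is no formula in the $b_i$ alone. Take $X=B\ZZ/p$, and let $X'$ consist of $p$ copies of $\mathbb CP^\infty$. Both free loop spaces have Poincar\'e series $p/(1-y)$. The components of their $S^1$-Borel constructions have fundamental groups $(\ZZ/p)/\langle g\rangle$, $g\in\ZZ/p$, in the first case and $\ZZ$ in the second. So $\tilde b_1$ is $1$ for $X$ and $p$ for $X'$, and the first Betti numbers of the two spaces $Z_p$ differ.
\end{rem}

\section{Ring structure in the homology of the loop orbifold}

\subsection{The product}
Now $X=M$. Put $\cA_n=\bigoplus_\sigma H_{*+nd}(\PP_\sigma)$, and call the summands \emph{sectors}. Degrees $|\xi|$ refer to this shifted grading.

We recall the product from \cite{LUX1,LUX2}. Let $U$ be the pullback of the Thom class of the diagonal under the fibration
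$$\PP_\sigma\times\PP_\tau\to M^n\times M^n,\qquad(\gamma,\delta)\mapsto(\gamma(1),\delta(0)).$$
Capping with $U$ gives a class on the space of composable pairs, and concatenation $\star$ maps this space to $\PP_{\sigma\tau}$. With the sign convention of \cite{T1},
$$\xi\zeta=(-1)^{nd|\xi|}\star_*\bigl(U\cap(\xi\times\zeta)\bigr),$$
where $U$ is normalized so that $[M^n]$ is the unit. The definition and the associativity of this product use the orientation of $M^n$, but not its invariance under $\Sy_n$.

An element $g\in\Sy_n$ multiplies $U$ by $\sgn(g)^d$. Hence $g\cdot\xi=\sgn(g)^dg_*\xi$ is an action by ring automorphisms, and we set $\HH_n=\cA_n^{\Sy_n}$. For even $d$ this is the ring of \cite[\S4]{LUX1}. We need three formal properties.

\smallskip
(P1) The Thom class of a product is the product of the Thom classes. So $\xi\otimes\zeta\mapsto(-1)^{md|\xi|}\xi\times\zeta$ is an equivariant ring isomorphism from the graded tensor product $\cA_n\otimes\cA_m$ onto the sum of the sectors of $\Sy_n\times\Sy_m$ in $\cA_{n+m}$. In particular the sector of the identity is $A^{\otimes n}$, and $\Sy_n$ permutes its factors with Koszul signs.

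(P2) A cycle $\rho$ of $\sigma$ acts on the sector of $\sigma$ by the scalar $\sgn(\rho)^d$. Indeed, it acts on $\PP_\sigma$ by rotating one factor $\LL M$.

(P3) The subring $A^{\otimes n}$ is graded central. To see this, consider the map $(\gamma,\delta)\mapsto(\delta,\sigma^{-1}\gamma)$ from $\PP_\sigma\times\PP_1$ to $\PP_1\times\PP_\sigma$. It covers the flip of $M^n\times M^n$, which multiplies the Thom class by $(-1)^{nd}$. Shifting the parameter deforms $\gamma\star\delta$ into $\delta\star\sigma^{-1}\gamma$, and $\gamma$ into $\sigma^{-1}\gamma$. The signs combine to give $\xi\zeta=(-1)^{|\xi||\zeta|}\zeta\xi$.

\subsection{Transpositions}
Let $t\in\cA_2$ be the image of $[M]$ under the inclusion of the constant paths in $\PP_{(12)}$. It has degree $-d$. For $i\neq j$ put $t_{ij}=g\cdot(t\otimes1)\in\cA_n$, where $g(1)=i$ and $g(2)=j$. By (P1) this does not depend on $g$.

\begin{lemma}\label{relations}
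For distinct $i,j,l,m$, for $a\in A$, and for homogeneous $b\in A^{\otimes n}$,
\begin{gather}
b\,t_{ij}=(-1)^{d|b|}t_{ij}b,\qquad t_{ij}t_{lm}=(-1)^dt_{lm}t_{ij},\label{R1}\\
t_{ij}=(-1)^dt_{ji},\qquad t_{ij}a^{(i)}=t_{ij}a^{(j)},\qquad t_{ij}t_{jl}=t_{jl}t_{li},\label{R2}\\
t_{ij}^2=\chi\,c^{(i)}c^{(j)}.\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
The relations \eqref{R1} follow from (P3) and (P1). Applying (P2) to $t_{ij}$ and to $t_{ij}a^{(i)}$ gives the first two relations of \eqref{R2}. The element $t_{ij}t_{jl}$ lies in the sector of the even permutation $i\mapsto j\mapsto l\mapsto i$, which sends it to $t_{jl}t_{li}$. So (P2) also gives the third.

Finally, $t^2$ is a class in $H_0(\LL M\times\LL M)$ carried by constant loops. By naturality of the cap product, its multiplicity is the self-intersection number of the diagonal in $M\times M$. This number is $\chi$, and it vanishes for odd $d$.
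\end{proof}

These relations contain the consequence of Tamanoi's theorem \cite[Theorem B]{T1} that we need.

\begin{cor}\label{aug}
If $\chi\neq0$ in $k$, then $d$ is even and there is an algebra map $A\to k$, $a\mapsto\bar a$, such that $ca=\bar ac$. It vanishes outside degree zero; in particular $\bar c=0$.
\end{cor}

\begin{proof}
We have $0=t_{12}^2(a^{(1)}-a^{(2)})=\chi(ca\otimes c-c\otimes ca)$. Since $c\neq0$, the element $ca$ is a scalar multiple of $c$, and the assertions follow.
\end{proof}

For a sequence $I=(i_1,\dots,i_m)$ of distinct indices, of length $|I|=m$, put
$$s_I=t_{i_1i_2}t_{i_1i_3}\cdots t_{i_1i_m},\qquad [I;a]=s_I\,a^{(i_1)} .$$
These elements lie in the sector of the cycle $i_m\mapsto\dots\mapsto i_1\mapsto i_m$, and we say that $I$ \emph{represents} this cycle. Fixed points count as cycles, with $s_I=1$. By \eqref{R1} and \eqref{R2}, $[I;a]=s_Ia^{(i)}$ for every $i\in I$. We call $a$ the \emph{label} of the cycle.

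\begin{lemma}\label{joinsplit}
Let $I$ and $K$ be disjoint sequences with first entries $i$ and $j$, and let $IK$ be their concatenation. The relations \eqref{R1}--\eqref{R3} imply
\begin{equation}\label{js}
s_Is_K\,t_{ij}=(-1)^{d(|K|-1)}s_{IK},\qquad s_{IK}\,t_{ij}=\chi\,[I;c][K;c].
\end{equation}
They also imply that a cyclic shift of $I$ by one place multiplies $s_I$ by $(-1)^{d(|I|-1)}$.
\end{lemma}

\begin{proof}
By \eqref{R2},
\begin{equation}\label{move}
t_{jl}t_{ij}=t_{lj}t_{ji}=t_{ji}t_{il}=(-1)^dt_{ij}t_{il}.
\end{equation}
Moving $t_{ij}$ to the left through $s_K$ gives the first identity. Multiplying it by $t_{ij}$ gives the second, in which signs play no role because $\chi=0$ for odd $d$. The first identity with $I=(i)$ reads
$$s_{(i)K}=(-1)^{d|K|}s_Kt_{ji}=(-1)^{d|K|}s_{K(i)},$$
which is the last assertion.
\end{proof}

\begin{lemma}\label{sector}
Let $I_1,\dots,I_r$ represent the cycles of $\sigma$. Then
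$$a_1\otimes\dots\otimes a_r\mapsto[I_1;a_1]\cdots[I_r;a_r]$$
is an isomorphism from $A^{\otimes r}$ onto the sector of $\sigma$. Under $\PP_\sigma\cong(\LL M)^r$ this element is $\pm a_1\times\dots\times a_r$. For even $d$ the sign is independent of the labels.
\end{lemma}

\begin{proof}
By (P1) it suffices to treat one cycle $I=(1,\dots,n)$. The partial diagonals $x_1=x_i$ meet transversally in $M^n$. So $s_I$ is, up to sign, the class of the constant paths at the points of the small diagonal. The class $a^{(1)}$ is $\pm a\times[M^{n-1}]$. Hence $s_I\times a^{(1)}$ is the image of $\pm[M^n]\times a$ under a map $M^n\times\LL M\to\PP_\sigma\times\PP_1$ whose projection to $M^n\times M^n$ is
$$(x,x_2,\dots,x_n,\gamma)\mapsto\bigl((x,\dots,x),(\gamma(0),x_2,\dots,x_n)\bigr).$$
For fixed $\gamma$ this map meets the diagonal transversally, at the single point $x=x_2=\dots=x_n=\gamma(0)$. These points form a section of $M^n\times\LL M\to\LL M$, and $U$ pulls back to its Thom class up to sign. The cap product is therefore the class $\pm a$ on the section. On the section, concatenation only inserts constant stretches into $\gamma$, so it is homotopic to the identity of $\LL M\cong\PP_\sigma$. For even $d$ all Thom classes and fundamental classes have even degree, so no sign depends on $a$.
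\end{proof}

\begin{proposition}\label{big}
The ring $\cA_n$ is generated by $A^{\otimes n}$ and the $t_{ij}$, and \eqref{R1}--\eqref{R3} are defining relations.
\end{proposition}

\begin{proof}
In the abstract ring with this presentation, consider the span of the products $[I_1;a_1]\cdots[I_r;a_r]$, with one choice of representatives for each permutation. By Lemma \ref{joinsplit} and \eqref{R1}, other choices change only signs. The span contains $1$ and is stable under right multiplication by $A^{\otimes n}$.

To multiply by $t_{ij}$, let the sequence containing $i$ start at $i$. If $j$ lies in another sequence, let that one start at $j$. Then one of the identities \eqref{js} applies. So the span is the whole ring. By Lemmas \ref{relations} and \ref{sector} it maps isomorphically onto $\cA_n$.
\end{proof}

\subsection{The Batalin--Vilkovisky operator}
For even $d$ and $p=0$, the ring $\HH_n$ is a Batalin--Vilkovisky algebra whose operator $\Delta$ comes from rotating loops in $Z_n$ \cite{LUX2}.

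\begin{proposition}
In this case $\Delta$ is the restriction to $\HH_n$ of the operator
$$[I_1;a_1]\cdots[I_r;a_r]\mapsto\sum_{s=1}^r\frac{(-1)^{|a_1|+\dots+|a_{s-1}|}}{|I_s|}\,[I_1;a_1]\cdots[I_s;\Delta a_s]\cdots[I_r;a_r].$$
\end{proposition}

\begin{proof}
Shifting the parameter defines an action of $\mathbb R/n!\,\ZZ$ on $\bigsqcup\PP_\sigma$. On the quotient by $\Sy_n$ it factors through $\mathbb R/\ZZ$, and this circle action computes $\Delta$ \cite[\S2.3]{LUX2}. So the degree one operator of $\mathbb R/n!\,\ZZ$ restricts to $n!\,\Delta$ on invariants. This group rotates the factor $\LL M$ of a cycle of length $m$ through $n!/m$ full turns. The formula follows from the K\"unneth theorem and Lemma \ref{sector}.
\end{proof}

\section{The ring of invariants}

\subsection{Class sums}
Let $z$ be any set of even and odd variables. We write $V[[z]]$ for the formal sums of monomials in $z$ with coefficients in $V$. Odd variables anticommute with each other and with odd elements of $V$. Each monomial has finitely many factorizations, so products make sense even for infinitely many variables.

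Call an even series $F=\sum_{j\geq1}f_jx^j\in A[x][[z]]$ \emph{admissible} if $F\equiv x$ modulo the variables $z$, and $f_j=0$ unless $j$ is allowed. Such a series has a compositional inverse $G\in uA[u^\nu][[z]]$. The formulas \eqref{hGamma} define $h\in A[u^\nu][[z]]$ and, when $\chi\neq0$, a symmetric series $\Gamma\in k[u,v][[z]]$. The latter has no pole, because
$$\Gamma=\partial_u(\partial_vQ/Q),\qquad Q=\frac{\bar G(u)-\bar G(v)}{u-v}\equiv1 .$$

Put
$$E_n=E_n(F)=\sum_{\sigma\in\Sy_n}\ \prod_{I}\,[I;f_{|I|}]\ \in\cA_n[[z]],$$
where $I$ runs over representatives of the cycles of $\sigma$. The nonzero factors are even and commute with one another. By Lemma \ref{joinsplit} they do not depend on the representatives. Hence $E_n$ is invariant under $\Sy_n$.

\begin{lemma}\label{classsums}
For the series \eqref{genericF}, the coefficient $E_\mm$ of a monomial $\mm$ in $E_n$ vanishes if $\mm$ has weight greater than $n$. The other $E_\mm$ form a basis of $\HH_n$.
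\end{lemma}

\begin{proof}
The vanishing is clear. By Lemma \ref{sector}, $\cA_n$ has a basis indexed by permutations with a label $e_\alpha$ on each cycle, and $\Sy_n$ permutes this basis up to sign. The invariants have one basis vector for each orbit whose stabilizers act with trivial sign.

A stabilizer is generated by the cycles themselves and by the exchanges of two cycles with equal length and label. The cycles act trivially exactly when all lengths are allowed. In that case an exchange acts trivially exactly when the label is even. Record each cycle of length $j$ and label $e_\alpha$ by $z_{j,\alpha}$, ignoring fixed points labelled $1$. This matches the contributing orbits with the nonzero monomials of weight at most $n$, and $E_\mm$ is the invariant signed sum over the orbit of $\mm$.
\end{proof}

\subsection{A product formula}
Define the Jucys--Murphy elements $J_i=\sum_{j<i}t_{ij}$. For distinct $i,j,l$, \eqref{R2} gives
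$$t_{jl}t_{ij}=(-1)^dt_{il}t_{jl},\qquad t_{jl}t_{il}=(-1)^dt_{ij}t_{jl}.$$
Together with \eqref{R1} this shows that $t_{jl}J_i=(-1)^dJ_it_{jl}$ for $j,l<i$. Thus $J_iJ_j=(-1)^dJ_jJ_i$ for $i\neq j$, and there is a homomorphism of graded $A^{\otimes n}$-algebras
$$\theta\colon A[u^\nu]^{\otimes n}\to\cA_n,\qquad u_i^\nu\mapsto J_i^\nu .$$

\begin{proposition}\label{product}
For every admissible $F$,
$$E_n=\prod_{i=1}^nh^{(i)}(J_i)\prod_{i<j}\Bigl(1+\chi\,c^{(i)}c^{(j)}\,\Gamma(J_i,J_j)\Bigr).$$
\end{proposition}

\begin{proof}
We use induction on $n$, for all sets of variables at once, starting from $E_0=1$. The factors on the right commute, and $c^2=0$ for degree reasons. So it suffices to prove
\begin{equation}\label{step}
E_n=E_{n-1}\,h^{(n)}(J_n)\Bigl(1+\chi\sum_{i<n}c^{(i)}c^{(n)}\Gamma(J_i,J_n)\Bigr).
\end{equation}

\emph{Step 1: multiplication by $J_n$.}
Let $g=\sum_{m\geq1}g_mx^m\in A[x][[z]]$ be even. Define $E\langle g\rangle$ by the same sum as $E_n$, except that the cycle through $n$ is represented by the sequence $I$ starting at $n$ and carries the label $g_{|I|}$. This cycle may have any length. Then
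$$E\langle x\rangle=E_{n-1},\qquad E\langle F\rangle=E_n,\qquad E\langle g\rangle a^{(n)}=E\langle ga\rangle$$
for even $a\in A[[z]]$.

If $\chi\neq0$, we also define $B(x^my^l)$ for $m,l\geq1$. It is the analogous sum over the permutations in which the cycle through $n$ has length $m$, together with a choice of one other cycle, of length $l$. These two cycles are labelled $c$, and every remaining cycle $K$ is labelled $f_{|K|}$. Extend $B$ linearly to $xy\,k[x,y][[z]]$. We claim that
\begin{gather}
E\langle g\rangle J_n=E\langle gF\rangle+\chi B(S\bar g),\qquad S(x^N)=\sum_{\substack{m+l=N\\ m,l\geq1}}l\,x^my^l,\label{EJ}\\
B(\varphi)J_n=B(\bar F(x)\varphi),\qquad B(\varphi)a^{(n)}=B(\bar a\varphi).\label{BJ}
\end{gather}

For \eqref{EJ}, multiply a term of $E\langle g\rangle$ by $t_{nj}$ and use \eqref{js}. Suppose first that $j$ lies in another cycle, represented by a sequence $K$ starting at $j$. The two cycles join to give $[IK;g_{|I|}f_{|K|}]$, with no sign because $|K|$ is allowed. Every sequence starting at $n$ arises once for each way of cutting it into two nonempty pieces. These terms therefore add up to $E\langle gF\rangle$.

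Suppose next that $j$ lies in the cycle of $n$. Write its sequence as $IK$, with $K$ starting at $j$. It splits to give $\chi\,\bar g_{|IK|}[I;c][K;c]$. The new cycle has $|K|$ possible starting points, which accounts for the factor $l$ in $S$. This proves \eqref{EJ}.

In $B(\varphi)J_n$, splitting the cycle of $n$ or joining it to the chosen cycle produces a factor $c^2=0$. Joining it to any other cycle $K$ gives the label $cf_{|K|}=\bar f_{|K|}c$. This proves the first identity of \eqref{BJ}, and the second is $ca=\bar ac$.

\emph{Step 2: multiplication by $h^{(n)}(J_n)$.}
Since $G(F(x))=x$, we have $xh(F(x))=F(x)$. If $\chi=0$, then \eqref{EJ} gives
$$E_{n-1}h^{(n)}(J_n)=E\langle xh(F(x))\rangle=E_n,$$
and we are done. So assume that $\chi\neq0$; in particular $d$ is even and $\nu=1$.

Write $u=\bar F(x)$ and $v=\bar F(y)$. Checking on monomials, we find
$$S(x\psi(x))=y\partial_y\Bigl(xy\,\frac{\psi(x)-\psi(y)}{x-y}\Bigr).$$
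Iterating \eqref{EJ} and \eqref{BJ} now gives
$$E_{n-1}J_n^r=E\langle xF^r\rangle+\chi B\Bigl(y\partial_y\Bigl[\frac{xy}{x-y}\sum_{s=0}^{r-1}u^{r-1-s}(u^s-v^s)\Bigr]\Bigr).$$
The inner sum equals $ru^{r-1}-(u^r-v^r)/(u-v)$. Hence
$$E_{n-1}h^{(n)}(J_n)=E_n+\chi B(y\partial_yR),\qquad
R=\frac{xy}{x-y}\Bigl(\bar h'(u)-\frac{\bar h(u)-\bar h(v)}{u-v}\Bigr).$$
We compute $R$ in $k(x,y)[[z]]$. From $\bar h(u)=u/x$ and $\bar h(v)=v/y$ we get
$$\bar h'(u)=\frac1x-\frac{u\bar G'(u)}{x^2},\qquad
\frac{\bar h(u)-\bar h(v)}{u-v}=\frac1y-\frac{u(x-y)}{xy(u-v)},$$
and therefore
$$R=-1+\frac{u\bar G'(u)}x-u\Bigl(\frac{\bar G'(u)}{\bar G(u)-\bar G(v)}-\frac1{u-v}\Bigr).$$
The first two terms do not involve $y$. The derivative of the last bracket with respect to $v$ is $\Gamma(u,v)$. We conclude that
\begin{equation}\label{defect}
E_{n-1}h^{(n)}(J_n)=E_n-\chi B\bigl(u\,y\bar F'(y)\,\Gamma(u,v)\bigr).
\end{equation}

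\emph{Step 3: the correction term.}
Fix $r\geq0$, adjoin an even variable $\eta$, and put
$$\tilde F(x)=F(x)+\eta\,c\,x\bar F'(x)\bar F(x)^r .$$
This series is admissible. Since $c^2=0$ and $ca=\bar ac$, its inverse is $\tilde G(w)=G(w)(1-\eta cw^r)$. So $\tilde h(w)=h(w)(1+\eta cw^r)$, while $\Gamma$ is unchanged because $\bar c=0$. The induction hypothesis, applied to $F$ and to $\tilde F$, gives
$$E_{n-1}(\tilde F)=E_{n-1}(F)\prod_{i<n}\bigl(1+\eta\,c^{(i)}J_i^r\bigr).$$
Take the coefficient of $\eta$ and multiply by $c^{(n)}$. By the definition of $B$,
$$E_{n-1}\sum_{i<n}c^{(i)}c^{(n)}J_i^r=B\bigl(x\,y\bar F'(y)\,v^r\bigr).$$
By \eqref{BJ}, a further factor $J_n^s$ multiplies the argument of $B$ by $u^s$, and a factor $h^{(n)}(J_n)$ multiplies it by $\bar h(u)=u/x$. Since $\Gamma$ is symmetric,
$$E_{n-1}h^{(n)}(J_n)\sum_{i<n}c^{(i)}c^{(n)}\Gamma(J_i,J_n)=B\bigl(u\,y\bar F'(y)\,\Gamma(u,v)\bigr).$$
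Adding $\chi$ times this identity to \eqref{defect} gives \eqref{step}.
\end{proof}

\begin{rem}
For $\nu=1$ and $F=x/(1-zx)$ one has $h=1+zu$ and $\Gamma=0$. The proposition then becomes the analogue of Jucys' formula for $\prod_i(1+zJ_i)$.
\end{rem}

\subsection{Generators and relations}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ as in \eqref{genericF}, and write $\Phi=\sum\mm\,\Phi_\mm$. The coefficients $\Phi_\mm$ lie in $\mathcal T=(A[u^\nu]^{\otimes n})^{\Sy_n}$. For a monomial $\mm$, let $\deg\mm$ be its number of factors, and let $\ell(\mm)$ be its weight minus $\deg\mm$. We show that the $\Phi_\mm$ with $\deg\mm\leq n$ form a basis of $\mathcal T$.

The usual basis $\{T_\mm\}_{\deg\mm\leq n}$ of orbit sums in $\mathcal T$ is given by
\begin{equation}\label{monomial}
\prod_{i=1}^n\Bigl(1+\sum_{j,\alpha}z_{j,\alpha}e_\alpha^{(i)}u_i^{j-1}\Bigr)=\sum_{\deg\mm\leq n}\mm\,T_\mm .
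\end{equation}
The element $T_\mm$ has total degree $\ell(\mm)$ in the $u_i$.

If $x$ is given degree $1$ and $z_{j,\alpha}$ degree $1-j$, then $F$ is homogeneous of degree $1$. So the coefficient of $\mm$ has degree $\ell(\mm)$ in $h(u)$, and degree $\ell(\mm)-2$ in $\Gamma(u,v)$. Thus, up to terms of degree less than $\ell(\mm)$ in the $u_i$, the element $\Phi_\mm$ is the coefficient of $\mm$ in $\prod h^{(i)}(u_i)$.

Next, $h(0)=f_1$, and $G=u-\sum z_{j,\alpha}e_\alpha u^j$ modulo terms of degree at least two in $z$. Hence
$$h=1+\sum_{(j,\alpha)\neq(1,0)}z'_{j,\alpha}e_\alpha u^{j-1},\qquad z'_{j,\alpha}=z_{j,\alpha}+(\text{terms of degree at least two}).$$
So $\prod h^{(i)}(u_i)$ is obtained by substituting $z'$ for $z$ in \eqref{monomial}. It follows that, for $\deg\mm\leq n$, the difference $\Phi_\mm-T_\mm$ is a finite combination of elements $T_\nn$ with $(\ell(\nn),\deg\nn)$ lexicographically smaller than $(\ell(\mm),\deg\mm)$. By induction on this pair, these $\Phi_\mm$ form a basis.

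By Proposition \ref{product}, $\theta(\Phi_\mm)=E_\mm$ for every $\mm$. Every monomial of weight at most $n$ has degree at most $n$. So Lemma \ref{classsums} shows that $\theta$ maps $\mathcal T$ onto $\HH_n$, and that its kernel on $\mathcal T$ has as a basis the $\Phi_\mm$ of degree at most $n$ and weight greater than $n$. The remaining $\Phi_\mm$ of weight greater than $n$ also lie in the kernel. Hence the kernel is $\mathcal I_n$.
\end{proof}

In characteristic zero the symmetric tensors can be replaced by a free algebra. Let $\mathcal S$ be the free graded commutative algebra on the vector space $A[u^\nu]$, with the inclusion of generators denoted by $P$, modulo the relation $P(1)=n$. Write $P_r(a)=P(au^r)$ and $\Gamma=\sum\gamma_{rs}u^rv^s$.

\begin{cor}\label{free}
Let $p=0$. The assignment $P_r(a)\mapsto\sum_ia^{(i)}J_i^r$ defines a surjection $\mathcal S\to\HH_n$. Its kernel is spanned by the coefficients of the monomials of weight greater than $n$ in
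$$\Omega=\exp\Bigl(P(\log h)+\frac\chi2\sum_{r,s}\gamma_{rs}P_r(c)P_s(c)\Bigr).$$
The classes $P_r(a)$ with $r<n$ generate $\HH_n$.
\end{cor}

\begin{proof}
Since $c^2=0$, the map $\mathcal S\to\mathcal T$, $P_r(a)\mapsto\sum_ia^{(i)}u_i^r$, sends $\Omega$ to $\Phi$. Index the monomials in the free generators $P_{j-1}(e_\alpha)$, $(j,\alpha)\neq(1,0)$, by the monomials in the $z_{j,\alpha}$. The part of $\log h$ that is linear in $z$ is $\sum z_{j,\alpha}e_\alpha u^{j-1}$. As in the preceding proof, the coefficient $\Omega_\mm$ is therefore a nonzero multiple of the monomial indexed by $\mm$, plus terms with smaller $(\ell,\deg)$. So the $\Omega_\mm$ form a basis of $\mathcal S$. They map to the $E_\mm$, and Lemma \ref{classsums} applies. Finally, if $\mm$ has weight at most $n$, then $\Omega_\mm$ involves only the $P_r$ with $r\leq\ell(\mm)<n$.
\end{proof}

\section{The virtual intersection product}

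The intersection ring $H=H_{*+d}(M)\cong H^{-*}(M)$ is a subring of $A$ containing $c$, and evaluation at the base point is a ring retraction $A\to H$ \cite[\S4]{LUX1}. Let $\mathbb V_n\subset\HH_n$ be the space of invariant classes carried by constant paths. For even $d$ and $p=0$ it is the homology of the inertia orbifold, and its product is Poincar\'e dual to the virtual intersection product \cite[\S5]{LUX1}, \cite{RU}.

\begin{proposition}
For all $d$ and $k$, the space $\mathbb V_n$ is a subring and a ring retract of $\HH_n$. Theorem \ref{main} and, for $p=0$, Corollary \ref{free} hold for $\mathbb V_n$ with $H$ in place of $A$.
\end{proposition}

\begin{proof}
By Lemma \ref{sector}, the classes of $\cA_n$ carried by constant paths are spanned by the products $\prod[I_s;a_s]$ with all $a_s\in H$. By \eqref{js} they form a subring. The retraction $A\to H$ fixes $c$, so it preserves \eqref{R1}--\eqref{R3}. By Proposition \ref{big} it extends to an equivariant ring retraction of $\cA_n$ onto this subring. Taking invariants gives the first assertion. Section 5 uses only the relations \eqref{R1}--\eqref{R3} and the description of the sectors in Lemma \ref{sector}, and both hold for labels in $H$.
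\end{proof}

\begin{rem}
Let $d$ be even and $p=0$, and abbreviate $z_j=z_{j,0}$. Setting the other variables to zero, we have
$$\log h=z_2u+\bigl(z_3-\tfrac32z_2^2\bigr)u^2+\cdots,\qquad\gamma_{00}=z_2^2-z_3 .$$
The coefficients of $z_3$ and $z_2^2$ in $\Omega$ are therefore
$$P_2(1)-\tfrac\chi2P_0(c)^2\qquad\text{and}\qquad\tfrac12P_1(1)^2-\tfrac32P_2(1)+\tfrac\chi2P_0(c)^2 .$$
Both vanish for $n=2$, which gives $P_1(1)^2=\frac\chi2P_0(c)^2$. For $M=S^2$ this is the quadratic relation found in \cite{RU} for the virtual cohomology of $[(S^2)^2/\Sy_2]$.
\end{rem}

\end{document}
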